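# Biconical exponents and triviality in models with competing order parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coupled order parameters with $O(N_1)\oplus O(N_2)$ symmetry in three and four dimensions. In $d=3$, we derive parameter-free relations between the biconical fixed point at $N_1=1$, $N_2=2$ and the cubic fixed point, to leading order in the exponent $y_4\approx0.014$ of the Heisenberg model. Combined with published data, they give $\nu=0.7108(2)$ and $\phi_T=1.250(6)$, and separate the biconical from the Heisenberg universality class. In $d\ge4$, we prove triviality for the functional Renormalization Group flow of the full effective potential, for any number of order parameters. Every fixed point bounded from below is Gaussian, and every such trajectory that extends to infinite cutoff is free. At finite cutoff in $d=4$, we obtain a logarithmic bound on the quartic coupling that is independent of the bare potential and of the number of fields.

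## I. Introduction

When two order parameters become critical together, their competition produces a multicritical point [1,2]. The standard example is a uniaxial antiferromagnet in a magnetic field, described by an $O(N_1)\oplus O(N_2)$ model with $N_1=1$, $N_2=2$. In four dimensions, the same models describe a Higgs field coupled to an inflaton or to other scalars.

Eichhorn, Mesterházy and Scherer [3] treated both settings with the functional Renormalization Group (FRG), using polynomial potentials of degree up to twelve. In $d=3$ they found that neither the isotropic nor the decoupled fixed point is stable at $N_1=1$, $N_2=2$, in agreement with Refs. [4,5]. They inferred tetracritical behavior governed by the biconical fixed point (BFP), but did not compute its exponents there. They also followed their fixed points to $d=4$, where none stays interacting, and took this as evidence for triviality.

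The instability of the $O(3)$ fixed point has since been established by the conformal bootstrap [6]. Monte Carlo simulations give $y_4=0.0142(6)$ for the corresponding exponent [7]. The BFP is known much less precisely. A six-loop expansion around the isotropic point [8,9] places it at an anisotropy $p_4=0.057(51)$, which hardly distinguishes the two fixed points.

Triviality has been proved for lattice $\phi^4$ models with one order parameter [10] and for mean-field flow equations [11]. In the local potential approximation (LPA), the fixed-point equation for one order parameter is an ordinary differential equation. Interacting solutions in $d\geq4$ were excluded for one field by Lima, following Felder [12], and numerically for $O(4)$ in $d=4$ by Morris [13]. Coupled order parameters lead to a partial differential equation, for which we know of no such result. Following known solutions in $d$ cannot exclude disconnected fixed points, limit cycles or other ultraviolet completions.

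We obtain two main results. First, we express the exponents of the BFP through those of the well-measured cubic fixed point. This part is an expansion in $y_4$ under the usual smoothness assumptions on the RG flow. Second, we prove triviality for the flow equation of Ref. [3], with no expansion of the potential, no smallness assumption, and any number of order parameters. This part is rigorous within the LPA.

Section II defines the model and Sec. III sets up the flow equations. We discuss $d=3$ in Sec. IV A and $d\ge4$ in Sec. IV B, and conclude in Sec. V.

## II. Model

We consider $M$ order parameters $\phi_i\in\mathbb R^{N_i}$, $N_i\geq1$, with symmetry $O(N_1)\oplus\dots\oplus O(N_M)$ and $N=\sum_iN_i$. In the LPA, the flowing action is

$$\Gamma_k=\int d^dx\Big[\sum_i\frac{Z_{i,k}}2(\partial_\mu\phi_i)^2+U_k(\phi)\Big].\tag{1}$$

From now on the fields are dimensionless and renormalized. We write $u=k^{-d}U_k$, $\rho_i=\phi_i^2/2$ and $u_i=\partial u/\partial\rho_i$. The RG time $l=\ln(\Lambda/k)$ increases toward the infrared, and a dot denotes $d/dl$.

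## III. Method

### A. Flow close to the isotropic fixed point

This subsection does not use the LPA. At the $O(3)$ fixed point in $d=3$, there are three relevant couplings that are even in the fields:

- the temperature $t_0$, with exponent $y_0=1/\nu$;
- the spin-2 anisotropy $t_2$, with exponent $y_2$;
- the spin-4 anisotropy $\gamma$, with exponent $y_4$.

We represent $t_2$ and $\gamma$ by real spherical harmonics of degrees 2 and 4. Let $\Pi_j$ project onto degree $j$, and let $\langle\cdot\rangle$ be the average over the sphere.

Spin 4 occurs once in $4\otimes4$, and spin 2 occurs once in $4\otimes2$. After the irrelevant couplings are eliminated, covariance therefore fixes the flow. To linear order in $t_0$ and $t_2$,

$$\begin{aligned}\dot\gamma&=y_4\gamma-\Pi_4(\gamma^2)+O(\gamma^3),\\ \dot t_2&=y_2t_2-\alpha_2\,\Pi_2(\gamma t_2)+\dots,\\ \dot t_0&=\big(y_0+\alpha_0\langle\gamma^2\rangle\big)t_0+\dots\end{aligned}\tag{2}$$

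The quadratic coefficient in the first line is nonzero [14] and has been absorbed into $\gamma$. Mixing between $t_0$ and $t_2$ starts at order $\gamma^2$, so it affects the exponents only at order $\gamma^4$.

Rong and Su [14] applied this expansion to the cubic fixed point. We use the fact that the constants $\alpha_0,\alpha_2$ are common to all nearby fixed points.

### B. Flow of the effective potential

With the optimized regulator [15], the Wetterich equation [16] gives

$$\partial_lu=du-\sum_i\Big[(d-2+\eta_i)\rho_iu_i+c_i\,\mathrm{tr}_i\,(1+\nabla^2u)^{-1}\Big].\tag{3}$$

Here $\nabla^2u$ is the Hessian in field space, $\mathrm{tr}_i$ is the trace over sector $i$, and

$$c_i=\frac{4v_d}d\Big(1-\frac{\eta_i}{d+2}\Big),\qquad v_d^{-1}=2^{d+1}\pi^{d/2}\Gamma(d/2).$$

For $M=2$ this is the flow equation of Ref. [3]. For trajectories we set $\eta_i=0$. At fixed points we allow arbitrary constants $0\le\eta_i<2$, so the prescription used to compute them plays no role.

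We call a solution *regular* if it is smooth for all fields, satisfies $1+\nabla^2u>0$, and is bounded from below on every compact interval of $l$. We assume nothing else about large fields.

Following Morris [17], we introduce the Legendre transform

$$\Phi(x)=\max_\phi\big[x\cdot\phi-\tfrac12|\phi|^2-u(\phi)\big].$$

For regular $u$, the map $x=\phi+\nabla u$ is a diffeomorphism of $\mathbb R^N$, with $\nabla\Phi=\phi$ and $\nabla^2\Phi=(1+\nabla^2u)^{-1}>0$. Moreover,

$$-u(0)\le\Phi\le\tfrac12|x|^2-\inf u,\qquad|\nabla\Phi|\le C(1+|x|),\tag{4}$$

where the last bound follows from the first two by convexity. With $b_i=1-\eta_i/2$ and $D=d$, Eq. (3) becomes

$$\partial_l\Phi=D\Phi+\sum_i\Big[c_i\Delta_i\Phi+b_i|\nabla_i\Phi|^2-\big(\tfrac D2+b_i\big)x_i\cdot\nabla_i\Phi\Big].\tag{5}$$

Let sector 1 have the largest $\eta_i$. We measure $u$, $\Phi$, $\phi^2$ and $x^2$ in units of $c_1/b_1$, and $l$ in units of $1/b_1$. Equation (5) keeps its form, with $b_i\to b_i/b_1$ and $c_i\to c_i/c_1$. Since $b_i/c_i$ decreases with $\eta_i$, we now have

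$$b_1=c_1=1,\qquad b_i\ge c_i>0,\qquad D=\frac{2d}{2-\eta_1}.\tag{6}$$

By symmetry, $\Phi$ is a smooth function of $s=|x_1|^2/2\geq0$ and of the other $x_i$. We define

$$g=\partial_s\Phi=\frac1{1+u_1},\qquad h=-\partial_sg.$$

Strict convexity of $\Phi$ in $|x_1|$ gives

$$g>0,\qquad g-2sh>0.\tag{7}$$

The linearization of Eq. (5) contains the operator

$$L=\sum_i\big(c_i\Delta_i+B_i\cdot\nabla_i\big),\qquad B_i=2b_i\nabla_i\Phi-\big(\tfrac D2+b_i\big)x_i .$$

Its sector-1 part is $2s\partial_s^2+[N_1+(4g-D-2)s]\partial_s$. Differentiating Eq. (5) once and twice with respect to $s$, we find

$$(\partial_l-L-2\partial_s)\,g=2g^2-2g,\tag{8}$$

$$(\partial_l-L-4\partial_s)\,h=(8g-D-4)h-4sh^2-2\sum_{i>1}b_i|\nabla_ig|^2.\tag{9}$$

## IV. Results

### A. Biconical fixed point in $d=3$

#### 1. Relation to the cubic fixed point

To leading order, the fixed points of Eq. (2) solve $\Pi_4(\gamma^2)=y_4\gamma$. This equation is known from convection in spherical shells, where its axial and cubic solutions were found by Busse [18]. Each of these two symmetries admits a single harmonic of degree 4:

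$$P_4(\cos\vartheta),\qquad K=\tfrac52\Big(\sum_a n_a^4-\tfrac35\Big)=P_4+Q,\qquad Q=\tfrac58\sin^4\vartheta\cos4\varphi .$$

Their norms are $\langle P_4^2\rangle=7/63$, $\langle Q^2\rangle=5/63$ and $\langle K^2\rangle=12/63$.

The map $\Pi_4(P_4\,\cdot)$ is diagonal on the harmonics $Y_{4m}$. Its eigenvalues are the Gaunt integrals

$$\tfrac9{1001}\,(18,\ 9,\ -11,\ -21,\ 14),\qquad|m|=0,\dots,4 .\tag{10}$$

In particular, $\Pi_4(P_4^2)=\frac{162}{1001}P_4$. By symmetry, $\Pi_4(K^2)$ is a multiple of $K$. Projecting onto $P_4$ gives the factor $\frac{162}{1001}+\frac57\cdot\frac{126}{1001}=\frac{252}{1001}$. The biconical and cubic fixed points thus lie at

$$\gamma_B=\tfrac{1001}{162}\,y_4P_4,\qquad\gamma_C=\tfrac{1001}{252}\,y_4K .\tag{11}$$

According to Eq. (2), the shift of $\nu$ is proportional to $\langle\gamma^2\rangle$. Hence

$$\frac{\nu_B-\nu_{O(3)}}{\nu_C-\nu_{O(3)}}=\Big(\frac{14}9\Big)^2\frac7{12}+O(y_4)=\frac{343}{243}+O(y_4).\tag{12}$$

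The second relevant direction at the multicritical point is $t_2\propto P_2$. Since $\Pi_2(QP_2)=0$, it is an eigendirection at both fixed points, and only the $P_4$ component of $\gamma$ shifts its exponent. Therefore

$$\frac{y_{2,B}-y_2}{y_{2,C}-y_2}=\frac{14}9+O(y_4).\tag{13}$$

Finally, we linearize the flow of $\gamma$ at $\gamma_B$ and use Eq. (10). The anisotropies of $O(2)$ charge $|m|=0,\dots,4$ have the exponents

$$\theta_{(m)}=y_4\,\big(-1,\ 0,\ \tfrac{20}9,\ \tfrac{10}3,\ -\tfrac59\big)+O(y_4^2).\tag{14}$$

The first entry shows that the BFP is stable, and the second corresponds to rotations of the axis. The last shows that the BFP remains stable in a tetragonal crystal, although the same perturbation is relevant at the $O(3)$ point.

#### 2. Critical exponents

We use the following published values:

- $\nu_{O(3)}=0.71164(10)$ [19] and $y_2=1.7905(2)$ [6];
- $y_4=0.0142(6)$ and $\nu_C-\nu_{O(3)}=-0.00061(10)$ [7];
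- $y_{2,C}-y_2=-0.0202(46)$, the bootstrap estimate of Ref. [14] for this value of $y_4$.

At the cubic point, the leading-order relation $\omega_2=y_4$ is violated by $0.00081(7)$ [20], or 6%. On this basis we assign a 10% truncation error to Eqs. (12)–(14) and add it in quadrature. This error is an estimate, not a bound. The results are collected in the table.

| | $O(3)$ (input) | Biconical | Difference |
|---|---|---|---|
| $\nu$ | 0.71164(10) | 0.7108(2) | $-0.00086(17)$ |
| $y_2$ | 1.7905(2) | 1.759(8) | $-0.031(8)$ |
| $\phi_T=y_2\nu$ | 1.2742(2) | 1.250(6) | $-0.024(6)$ |
| $\theta_{(0)}$ | 0.0142(6) | $-0.014(2)$ | |
| $\theta_{(4)}$ | 0.0142(6) | $-0.008(1)$ | |

The shifts of $\nu$ and $\phi_T$ are four to five times their errors. The six-loop series of Ref. [9] give $\delta\nu\approx-0.061p_4^2$ and $\delta\phi_T\approx-0.202p_4-0.111p_4^2$, which are barely resolved at $p_4=0.057(51)$.

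These series also provide a check. Inserting the Monte Carlo value of $y_4$ into their relation $p_4=y_4/0.144$ gives $\delta\nu\approx-0.0006$ and $\delta\phi_T\approx-0.021$, in reasonable agreement with the table.

#### 3. Tetracritical behavior

The nature of the multicritical point follows without the mean-field criterion. In the ordered phase, to first order in the anisotropies, the free energy depends on the ordering direction $n$ as $A_2t_2(n)+A_4\gamma(n)$. The amplitudes are those of the isotropic model.

The cubic fixed point has positive cubic coupling and favors the body diagonals [7,20], which minimize $K$. Thus $A_4>0$. By Eq. (11), the free energy at the BFP is then a strictly convex quadratic function of $\cos^2\vartheta$. As $t_2$ varies, its minimum moves continuously from the axis to the plane. A mixed phase therefore exists, and the point is tetracritical.

### B. Triviality in $d\ge4$

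Throughout this section, $u$ is a regular solution and $D\ge4$.

#### 1. A comparison principle

The main step is to confine $(g,h)$ below a moving parabola. We call a path $(r(l),\delta(l))$ with $\delta\ge0$ *admissible* if

$$\dot\delta\ge(8r-D-4)\delta+\frac1D\big(\dot r+2r-2r^2+2\delta\big)^2.\tag{15}$$

**Lemma.** *Along an admissible path, let $w=(g-r)^2+\delta-h$. If $w\ge0$ for all fields at $l_0$, then $w\ge0$ for all $l\ge l_0$.*

*Proof.* Set $\xi=g-r$ and $\mathcal D=\partial_l-L-4\partial_s$. When Eqs. (8) and (9) are combined, the terms $4sh^2$ cancel:

$$\mathcal Dw=2\xi(2g^2-2g+2h-\dot r)+\dot\delta-(8g-D-4)h+2\sum_{i>1}(b_i-c_i)|\nabla_ig|^2 .$$

The other order parameters enter the right-hand side only through the last sum, which is non-negative by Eq. (6). Inserting $g=r+\xi$ and $h=\xi^2+\delta-w$, we obtain

$$\mathcal Dw\ge(4g+4r-D-4)w+\Big[D\xi^2-2\xi(\dot r+2r-2r^2+2\delta)+\dot\delta-(8r-D-4)\delta\Big].$$

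By Eq. (15), the bracket is non-negative for every $\xi$.

Next let $f=-sw$. Since $(\partial_l-L)(sw)=s\mathcal Dw-[N_1+(4g-D-2)s]w$, we have for $s>0$

$$(\partial_l-L)f\le\big(4r-2-N_1/s\big)f .$$

Equation (7) gives $f\le g/2-s\xi^2\le r/2+1/(16s)$, so that $1/s\ge16f-8r$. As $N_1\ge1$,

$$(\partial_l-L)f\le(12r-2)f-16f^2\quad\text{wherever }f>0 .\tag{16}$$

The quadratic term allows a barrier of Keller–Osserman type, which needs no condition at infinity [21]. On a compact interval of $l$, use Eq. (4) to choose $K_0>0$ with $B\cdot x\le K_0(1+|x|^2)$ and $K_0\ge6r$. For $|x|<R$, define

$$\psi=\frac{AR^2}{(R^2-|x|^2)^2},\qquad R=R_*e^{-K_0(l-l_0)} .$$

Direct differentiation gives

$$(\partial_l-L)\psi\ge2K_0\psi-\frac{4K_0+(4N+24)\max_ic_i}{A}\,\psi^2 .$$

We choose $A$ so that the last coefficient equals 16.

Suppose that $w\ge0$ for $|x|\le R_*$ at $l_0$. Then $f<\psi$ initially and near $|x|=R$. At a first point of contact we would have $f=\psi>0$ and $(\partial_l-L)(f-\psi)\ge0$. Equation (16) instead bounds this expression by $-2\psi<0$. Hence

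$$-sw<\psi\qquad\text{for }|x|<R.\tag{17}$$

Letting $R_*\to\infty$ gives $w\ge0$ for $s>0$, and by continuity for $s=0$. ∎

#### 2. Bound on the quartic coupling

Let $\lambda=\partial u_1/\partial\rho_1$, taken at fixed $x_2,\dots,x_M$. This is the quartic coupling of $\phi_1$ including the tree-level exchange of the other fields. For two order parameters, with $u_{ij}=\partial^2u/\partial\rho_i\partial\rho_j$,

$$\lambda=u_{11}-\frac{2\rho_2u_{12}^2}{1+u_2+2\rho_2u_{22}} .$$

**Theorem 1.** *Let $d\ge4$ and $\eta_i=0$, and let $u$ be regular between $\Lambda$ and a scale $k<\Lambda/e^2$. At every field value with $m^2\equiv k^2u_1\le\Lambda^2/e^4$, and in the units of Eq. (3),*

$$\frac{\lambda}{1+2\rho_1\lambda/(1+u_1)}<\left[4v_d\int_k^{\Lambda/e^2}\frac{dp}p\Big(\frac pk\Big)^{d-4}\frac{p^4}{(p^2+m^2)^2}\right]^{-1}.\tag{18}$$

*Proof.* We apply the lemma along three paths.

(i) The first path removes the dependence on the bare potential. For $\epsilon>0$, set

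$$\zeta=r+i\sqrt\delta=\big[1-(1+i\epsilon)e^{2l}\big]^{-1}.$$

Then $\dot\zeta=2\zeta^2-2\zeta$, that is, $\dot r=2r^2-2r-2\delta$ and $\dot\delta=(8r-4)\delta$. The path is admissible and starts at $r=0$, $\delta=\epsilon^{-2}$.

For fixed $R_*$ and small $\epsilon$, we have $w\ge0$ on $|x|\le R_*$ at $l=0$. Since $r\le0$, the constants in Eq. (17) do not depend on $\epsilon$. Taking first $\epsilon\to0$ and then $R_*\to\infty$ gives

$$h\le\Big(g+\frac1{e^{2l}-1}\Big)^2\qquad(l>0).$$

In particular, $h\le(g+\frac14)^2$ at $l=1$.

(ii) For $1\le l\le2$, take $r=-\frac14+\frac12(l-1)$ and $\delta=\frac1{16}$. The expression that is squared in Eq. (15) lies in $[0,1]$, so the right-hand side is at most $-\frac38+\frac14<0$. The path is admissible, and at $l=2$ the lemma gives

$$1-4g+8(g^2-h)\ge0 .\tag{19}$$

(iii) For $l\ge2$, take $r=\tau/T$ and $\delta=\sigma/T^2$, where $T=\tau^2+\sigma$ and $\tau,\sigma>0$ solve

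$$\dot\tau=2(\tau-1),\qquad\dot\sigma=(4-D)\sigma-\frac{D\sigma^2}{\tau^2}.\tag{20}$$

Using $\dot T/T=4-4r-D\sigma/\tau^2$ and $1/T=r^2+\delta$, one finds

$$\dot r+2r-2r^2+2\delta=\frac{D\delta}r,\qquad\dot\delta=(8r-D-4)\delta+\frac{D\delta^2}{r^2}.$$

Thus Eq. (15) holds with equality. In these variables,

$$Tw=1-2\tau g+T(g^2-h).$$

For any $0<\tau(2)\le2$, we choose $\sigma(2)=8-\tau(2)^2$. Equation (19) and $g>0$ then give $w\ge0$ at $l=2$, and the lemma extends this to later times.

Now fix a time $l>2$ and a field value, and let $u_1$ be the value there. Choose $\tau(l')=1+u_1e^{-2(l-l')}$. This is positive for $l'\le l$, and $\tau(2)\le2$ provided $u_1\le e^{2(l-2)}$. At the chosen point $\tau(l)=1/g$, so $w\ge0$ gives $h\le\sigma g^2/T<\sigma g^4$. Equation (20) is linear in $1/\sigma$, and integrating it yields

$$\frac h{g^4}<\left[D\int_2^l\frac{e^{(D-4)(l-l')}\,dl'}{\big(1+u_1e^{-2(l-l')}\big)^2}\right]^{-1}.\tag{21}$$

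From $\rho_1=g^2s$ and $u_1=1/g-1$ we get $\lambda=h/[g^3(g-2sh)]$. Hence $h/g^4$ equals the left-hand side of Eq. (18). Restoring the unit $c_1=4v_d/d$ and setting $p=\Lambda e^{-l'}$ completes the proof. ∎

In $d=4$, let $\mu^2=k^2+\max(m^2,0)$. The integral in Eq. (18) is at least $\ln(\Lambda/\mu)-5/2$. Whenever this is positive,

$$\frac{\lambda}{1+2\rho_1\lambda/(1+u_1)}<\frac{8\pi^2}{\ln(\Lambda/\mu)-5/2}.\tag{22}$$

The proof uses only the symmetry of sector 1. The bound therefore also holds for a Higgs doublet, $N_1=4$, coupled to any number of scalars without any symmetry.

#### 3. Fixed points

**Theorem 2.** *Let $d>2$ and $0\le\eta_i<2$. A regular fixed point of Eq. (3) is independent of every field $\phi_i$ with $\eta_i\ge(4-d)/2$. In particular, for $d\ge4$ it is constant.*

*Proof.* The condition $\eta_1\ge(4-d)/2$ means $D\ge4$. The derivation of Eq. (21) used only this and Eq. (6). At a fixed point we may send $l\to\infty$ in Eq. (21), which gives $h\le0$. Thus $\Phi$ is convex in $s$, and the upper bound in Eq. (4) forces

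$$0<g\le1 .\tag{23}$$

Equation (8) now gives $(L+2\partial_s)g=2g(1-g)\ge0$. We regard functions of $s$ as radial functions on $\mathbb R^{N_1+2}$. Then $L+2\partial_s$ is a uniformly elliptic operator on $\mathbb R^{N+2}$ with smooth coefficients.

The function $V=|x|^2/2-\Phi=u+|\nabla u|^2/2$ is bounded from below. The stationary form of Eq. (5) gives

$$LV=\text{const}-DV-\sum_ib_i|\nabla_iV|^2 .$$

Let $a_i=D/2-b_i>0$ and $Y=|x|^2/2+AV$ with $A>0$. Since $\partial_sV=1-g\leq1$,

$$(L+2\partial_s)Y\le C-\sum_i\big[a_i|x_i|^2+2b_i\,x_i\cdot\nabla_iV+Ab_i|\nabla_iV|^2\big].$$

For large $A$, the right-hand side is negative outside some ball. As $Y\to\infty$ at infinity, $g-\epsilon Y$ attains its maximum in that ball for every $\epsilon>0$. Letting $\epsilon\to0$ shows that $g$ attains its supremum. By the strong maximum principle $g$ is constant, so $g=1$ and $u_1=0$.

After a constant shift, $u$ solves Eq. (3) with one sector fewer, and we repeat the argument. ∎

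In $d=3$, the same theorem excludes $1/2\le\eta_i<2$ for interacting fields.

#### 4. Trajectories with infinite cutoff

The absence of fixed points does not yet exclude other ultraviolet behavior. Moreover, Eq. (18) is one-sided and does not bound the mixed couplings. The next theorem settles both points.

**Theorem 3.** *Let $d\ge4$ and $\eta_i=0$. Every regular solution of Eq. (3) that exists for arbitrarily large $k$ is free:*

$$u=u_0(k)+\sum_i\frac{m_i^2}{k^2}\,\rho_i$$

*with constants $m_i^2\ge0$.*

*Proof.* Shift $l$ so that the solution is defined for $l\le0$. Theorem 1 applies with arbitrarily large cutoff. Hence $h\le0$ and Eq. (23) hold in every sector. With $a=(d-2)/2\geq1$, the drift is $B_i=-[a+2(1-g_i)]x_i$, so that

$$B\cdot x\le-a|x|^2,\qquad|B|\le(a+2)|x|.\tag{24}$$

Fix a sector and work on $\mathbb R^{N+2}$ as above. By Eq. (8), both $g$ and $q=e^{-2l}(1-g)$ solve the linear equation

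$$\partial_lz=\Delta z+B\cdot\nabla z-2(1-g)z.\tag{25}$$

Since $q/g=e^{-2l}u_1$, we must show that they are proportional. The argument follows the pattern of uniqueness proofs for positive entire solutions [22].

All solutions used below are bounded on compact time intervals, so the maximum principle applies. We also use the parabolic Harnack inequality [23]. For solutions $z\ge0$ and every ball $\mathcal B_R$,

$$\sup_{\mathcal B_R}z(l-1)\le C_R\inf_{\mathcal B_R}z(l).$$

By Eqs. (23) and (24), $C_R$ does not depend on $l$.

Let $W=|x|^{2M+2}$. By Eq. (24), we can fix a ball $\mathcal B$ of radius larger than $\sqrt{2M}$ outside which $(\Delta+B\cdot\nabla)W\le-W$.

(i) *A Harnack inequality uniform in time.* With $C_0=(N+2)/a$, the function

$$e^{-2a(l-l_0)}|x|^2+C_0\big(1-e^{-2a(l-l_0)}\big)$$

is a supersolution of Eq. (25) for $l\ge l_0$. It equals $|x|^2$ at $l_0$ and never exceeds $|x|^2+C_0$. Since $g\le1$, comparison at $l_0$ gives, for $l\ge l_0$ and any solution $z\ge0$,

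$$g\le\sup_{\mathcal B_R}g(l_0)+\frac{|x|^2+C_0}{R^2},\qquad z\ge\Big(g-\frac{|x|^2+C_0}{R^2}\Big)\inf_{\mathcal B_R}z(l_0).$$

Evaluate the first inequality at $l=0$, $x=0$ with large $R$. It bounds $\sup_{\mathcal B_R}g(l_0)$ from below, uniformly in $l_0$. Harnack's inequality then gives $g\ge c>0$ on $\mathcal B$ for all $l\le0$. For large $R$, the second inequality now implies

$$\sup_{\mathcal B}z(l')\le C\inf_{\mathcal B}z(l)\qquad\text{whenever }l'+1\le l\le0.\tag{26}$$

(ii) *Polynomial growth.* By Eq. (26), $q$ is bounded on $\mathcal B$ uniformly in $l$, in every sector. Write $s_i=|x_i|^2/2$ and $\tilde V=\sum_is_i-\Phi+\Phi(0)$. This function vanishes at the origin and has derivatives $1-g_i$. It is therefore non-negative, and non-decreasing and concave in each $s_i$. Also $\tilde V(1,\dots,1)\le Ce^{2l}$. Concavity gives

$$s(1-g)\le\tilde V\le Ce^{2l}\prod_i(1+s_i).$$

To treat small $s$, we apply Harnack's inequality on the length scale $\varrho=(1+|x|)^{-1}$, where the rescaled drift is bounded. For $l\leq-1$ it gives $q(l,x)\le Cq(l+\varrho^2,x')$ at a point $x'$ with $|x'-x|\le\varrho$ and $|x_1'|\ge\varrho$. Consequently $q\le C(1+W)$, uniformly for $l\le0$.

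(iii) *Proportionality.* Define

$$\kappa_-=\liminf_{l\to-\infty}\,\inf_{\mathcal B}\frac qg,\qquad\kappa_+=\limsup_{l\to-\infty}\,\sup_{\mathcal B}\frac qg .$$

Both are finite. For $\kappa>\kappa_+$, the solution $z=q-\kappa g$ is non-positive on $\mathcal B$ for all $l$ below some $l_1$. Outside $\mathcal B$, the function $e^{-(l-l_0)}W$ is a supersolution. Step (ii) then gives $z\le Ce^{-(l-l_0)}W$ there for $l_0\le l\le l_1$, with $C$ independent of $l_0$.

Sending $l_0\to-\infty$ shows that $z\le0$ everywhere for $l\le l_1$, and hence for all $l\le0$. The same argument applies to $\kappa g-q$ with $\kappa<\kappa_-$. Thus $\kappa_-g\le q\le\kappa_+g$ everywhere.

Finally, take $z=q-\kappa_-g\ge0$. Its infimum over $\mathcal B$ tends to zero along a sequence $l\to-\infty$. By Eq. (26), its supremum over $\mathcal B$ tends to zero as $l\to-\infty$. Since $g\ge c$ there, $\kappa_+=\kappa_-$. Hence $e^{-2l}u_i$ is a non-negative constant in every sector. ∎

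## V. Conclusions

In three dimensions, the biconical and cubic fixed points are two solutions of one covariant equation. To leading order in $y_4$, their deviations from Heisenberg behavior are related by the factors $343/243$ and $14/9$. This gives $\nu=0.7108(2)$ and $\phi_T=1.250(6)$ for the tetracritical point at $N_1=1$, $N_2=2$, and shows that it survives tetragonal anisotropy. These numbers rest on published data and on an estimated truncation error. We have not addressed the asymmetric fixed point proposed in Ref. [3].

In four and more dimensions, the evidence for triviality in Ref. [3] becomes a theorem about the unexpanded flow equation, for any number of order parameters. Among regular solutions there is no interacting fixed point and no interacting trajectory with infinite cutoff. At finite cutoff, Eq. (22) holds whatever scalars are added.

The proofs concern the LPA with the optimized regulator and potentials bounded from below. Other regulators, momentum-dependent vertices, and couplings to fermions or gravity remain open.
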